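\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\uH}{\underline H}
\newcommand{\uA}{\underline A}
\newcommand{\uB}{\underline B}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1.}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\begin{center}
{\huge\bf A complete normal form along orbits of Hamiltonian systems on cotangent bundles.\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Fermi coordinates along a Riemannian geodesic have three useful features. They exist along the whole geodesic, they normalize the metric at every order through the Gauss lemma, and they are unique up to a constant orthogonal matrix. For a Hamiltonian on a cotangent bundle which is to be perturbed by potentials, in the sense of Ma\~n\'e, one would like coordinates with the same features. They must be symplectic and must send fibers to fibers, so that potentials remain potentials.

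Rifford and Ruggiero \cite{RR} based their study of Ma\~n\'e generic periodic orbits on a normal form taken from \cite{FR}. Aslani and Bernard \cite{AB1} found that this normal form is incorrect. They proved a valid one for convex Hamiltonians, and exhibited a coefficient which cannot be removed. In \cite[Theorem 5]{AB2} they replaced convexity by fiberwise isoenergetic non-degeneracy. Both statements concern the second derivatives of the Hamiltonian along a short piece of orbit. Aslani and Zhang \cite{AZ} use a different local normal form, suited to the degenerate Hamiltonians of sub-Riemannian geometry.

In this paper we obtain, under the hypothesis of \cite{AB2}, a normal form which holds at all orders and along the whole orbit, and which is unique up to a constant (pseudo-)orthogonal matrix. Its Taylor coefficients are therefore a complete system of invariants. We prove that it converges when the Hamiltonian is analytic, which solves the analytic equivalence problem near an orbit. In the smooth case a single flat error term remains, and we show that it cannot be avoided, even for Tonelli Hamiltonians with two degrees of freedom.

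The model for a result of this type is the normal form of Chern and Moser \cite{CM}; see also \cite{FHM} for scalar second order differential equations. At the linear level, uniqueness up to an orthogonal matrix is familiar from the normal frames of Jacobi curves, see \cite{ZL}. In Finsler geometry, adapted coordinates along a geodesic have been built by Li and Nirenberg \cite{LN}, from an auxiliary osculating metric (see \cite{RT}), and from a pulled back connection by Minguzzi \cite{Mi}, who computes the first terms of the resulting expansions. Our construction combines the Fermi coordinates of an osculating metric with the classical radial gauge of electromagnetism. For a general Hamiltonian each of these two choices depends on the other, and the new point is to make them simultaneously.

\section{Introduction.}

Let $M$ be a manifold of dimension $1+d$, $d\geq 1$, and let $\uH$ be a smooth Hamiltonian on $T^*M$ (only its values near the orbit will matter). Let $(Q,P):I\to T^*M$ be an orbit, where $I$ is any open interval, possibly $\Rm$. We say that the orbit is \textit{fiberwise non-degenerate} if, for each $t\in I$, we have $\dot Q(t)\neq 0$ and the quadratic form $\partial^2_{pp}\uH(Q(t),P(t))$ is non-degenerate on the hyperplane $\{p: p\cdot \dot Q(t)=0\}$. This is the condition of \cite{AB2}. The signature of this form is then constant. We fix a diagonal $d\times d$ matrix $D$ with entries $\pm1$ and with this signature, and we set $O(D)=\{Z: ZDZ^T=D\}$. For a convex Hamiltonian the condition reduces to $\dot Q\neq 0$, and $D=Id$.

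As in \cite{AB1}, we write $q=(q_0,q_*)$ and $p=(p_0,p_*)$ in $\Rm\times\Rm^d$, and $e_0=(1,0)$. The \textit{axis} is the set $Ie_0$, and functions of $q$ are considered as germs along it. We write $O_k$ for a function of $q$ whose derivatives of order less than $k$ vanish on the axis. Thus $O_\infty$ stands for a flat function, and an analytic $O_\infty$ is zero.

A \textit{chart along the orbit} is a fibered symplectic map
$$
\psi_{\varphi,u}(q,p)=\big(\varphi(q),\,(p+du_q)\circ (d\varphi_q)^{-1}\big)
\quad\text{with}\quad \psi_{\varphi,u}(te_0,0)=(Q(t),P(t)),
$$
where $u$ is a function and $\varphi$ is a local diffeomorphism from a neighborhood of the axis to $M$. Self-intersections of $Q$ are allowed. If $Q$ is injective on a compact interval $J$, then $\varphi$ is an embedding near $Je_0$. In a chart $\psi$, the Hamiltonian $H=\uH\circ\psi$ has the orbit $(te_0,0)$, which means that
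$$
\partial_pH(te_0,0)=e_0,\qquad \partial_qH(te_0,0)=0 .
$$
Two charts differ by an \textit{admissible} transformation, by which we mean a map $\psi_{\varphi,u}$ with values in $T^*\Rm^{1+d}$ that fixes the points $(te_0,0)$. The simplest ones are
$$
\hat Z(q,p)=(q_0,Zq_*,p_0,Z^{-T}p_*),\qquad Z\in O(D).
$$

\begin{thm}\label{thm}
Let $(Q,P):I\to T^*M$ be a fiberwise non-degenerate orbit of the smooth Hamiltonian $\uH$.

\smallskip\noindent
{\rm (a)} There exists a chart $\psi$ along the whole orbit such that $H=\uH\circ\psi$ satisfies, for all $t\in I$ and all $q$ near the axis,
\begin{eqnarray}
\label{n1} \partial^2_{qp_*}H(te_0,0)&=&0,\\
\label{n2} \partial^2_{p_0p_*}H(q,0)\cdot Dq_*&=&0,\\
\label{n3} \partial^2_{p_*p_*}H(q,0)\, Dq_*&=&q_*,\\
\label{n4} \partial_{p_*}H(q,0)\cdot Dq_*&=&O_\infty .
\end{eqnarray}

\noindent
{\rm (b)} Call a chart, and the corresponding Hamiltonian $H$, \emph{normal} if (\ref{n1}) holds and (\ref{n2})--(\ref{n4}) hold up to $O_\infty$. If $\psi$ and $\psi'$ are normal charts, then
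$$\psi'=\psi\circ\psi_{\varphi,u}\circ\hat Z$$
with a constant matrix $Z\in O(D)$, $\varphi=id+O_\infty$ and $du=O_\infty$.

\smallskip\noindent
{\rm (c)} If $M$ and $\uH$ are real analytic, then there exists an analytic normal chart. It satisfies (\ref{n1})--(\ref{n4}) with no error term, and the analytic normal charts are exactly the maps $\psi\circ\hat Z$, $Z\in O(D)$.

\smallskip\noindent
{\rm (d)} There exist a smooth convex superlinear Hamiltonian on $T^*\Rm^2$ and an orbit with $\dot Q\neq0$ for which no smooth chart satisfies (\ref{n3}) and (\ref{n4}) with no error term, however small the interval $I\ni 0$.
\end{thm}

Differentiating (\ref{n2}) and (\ref{n3}) with respect to $q_*$ on the axis gives
\begin{equation}\label{old}
\partial^2_{p_0p_*}H(te_0,0)=0,\qquad \partial^2_{p_*p_*}H(te_0,0)=D .
\end{equation}
The equalities (\ref{n1}) and (\ref{old}) are the normal forms of \cite[Theorem 1]{AB1} and \cite[Theorem 5]{AB2}, which are thus the lowest order part of (a). They also show that the hypothesis of the theorem is necessary. Degenerate orbits, such as those of \cite{AZ}, have no normal chart, and we do not treat them.

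The conditions (\ref{n2})--(\ref{n4}) can be gathered in the single linear relation
$$
Dq_*\cdot\partial_{p_*}H(q,p)=q_*\cdot p_*+O(|p|^2)+O_\infty .
$$
When $d=1$, for example, each analytic Hamiltonian can be written near such an orbit as
$$
H(q,p)=f(q)+w(q)p_0+\tfrac12 a(q)p_0^2\pm\tfrac12p_1^2+O(|p|^3).
$$
This holds on a full neighborhood of the orbit, in coordinates which are unique up to $(q_1,p_1)\mapsto(-q_1,-p_1)$.

By (b), all the Taylor coefficients of a normal Hamiltonian along the orbit are invariants, up to the action of $O(D)$. The coefficient $\partial^2_{q_*p_0}H$, shown in \cite{AB1} to be irremovable, is one of them. To state the resulting classification, consider orbits of two Hamiltonians $\uH_1,\uH_2$, defined on the same interval. We call them \textit{formally equivalent} if there are charts such that $\uH_1\circ\psi_1$ and $\uH_2\circ\psi_2$ have the same Taylor expansion at each point $(te_0,0)$. We call them \textit{analytically equivalent} if there are analytic charts in which the two Hamiltonians are equal near these points. Equivalence \textit{up to a potential} is defined by allowing the addition of a function of $q$.

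\begin{cor}
Two fiberwise non-degenerate orbits, with normal forms $H_1$ and $H_2$, are formally equivalent if and only if they have the same $D$ and, for some $Z\in O(D)$, the functions $H_2$ and $H_1\circ\hat Z$ have the same Taylor expansions along the orbit. For analytic Hamiltonians, formal equivalence implies analytic equivalence. The same statements hold up to a potential, with $H_i(q,p)-H_i(q,0)$ in place of $H_i$.
\end{cor}

\begin{proof}
Let $\psi_1,\psi_2$ realize a formal equivalence. The two signatures are then equal. Composing both charts with the same admissible transformation, we can assume that $\psi_1$ is normal. Normality involves only the Taylor expansion of $\partial_pH$ along the orbit, so $\psi_2$ is normal too, and (b) gives the matrix $Z$. The converse is clear. In the analytic case we take $H_1$ and $H_2$ analytic by (c), and analytic germs with the same Taylor expansions are equal.
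\end{proof}

This describes the effect of Ma\~n\'e perturbations at all orders. If $g$ is a potential with $dg=0$ along $Q$, then a chart which is normal for $\uH$ is also normal for $\uH+g$. The invariant $H(q,0)$ is replaced by $H(q,0)+g(\varphi(q))$, and no other invariant changes.

The theorem also applies to $T$-periodic orbits, with $I=\Rm$. The chart $\psi(q+Te_0,p)$ is then normal as well, so there is a holonomy $Z\in O(D)$ such that $H(q+Te_0,p)=H\circ \hat Z(q,p)$. This relation is exact in the analytic case, and holds up to flat terms in the smooth case.

\section{Proof of the Normal Form.}

We abbreviate $q=(t,x)$ and treat momenta as column vectors. At each step $\uH$ is the Hamiltonian before the change of coordinates, and $H$ the one after. We set
$$
\rho_0(q)=\tfrac12 Dx\cdot x,\qquad \theta=d\rho_0=(0,Dx),\qquad N=(0,x),
$$
and we also view the vector field $N$ as the operator $x\cdot\partial_x$. Then (\ref{n2}) and (\ref{n3}) say that $\partial^2_{pp}H(q,0)\theta=N$, and (\ref{n4}) says that $\partial_pH(q,0)\cdot\theta=O_\infty$. If $H=\uH\circ\psi$ with $\psi=\psi_{\varphi,u}$, the chain rule gives
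\begin{equation}\label{rule}
d\varphi_q\,\partial_pH(q,0)=\partial_p\uH(\psi(q,0)),\qquad
d\varphi_q\,\partial^2_{pp}H(q,0)\,d\varphi_q^T=\partial^2_{pp}\uH(\psi(q,0)).
\end{equation}

\step{proof of (\ref{n1}) and (\ref{old})}
We call $H$ \textit{reduced} if it satisfies these equalities. Normal Hamiltonians are reduced. Up to a constant in $u$, an admissible transformation has an expansion
$$
\varphi(t,x)=\big(t+l(t)\cdot x,\;Z(t)x\big)+O_2,\qquad u(t,x)=\tfrac12S(t)x\cdot x+O_3,
$$
with $Z(t)$ invertible and $S(t)$ symmetric. The existence part of the next lemma is the result of \cite{AB1,AB2}. We arrange the proof around a linear differential equation, so that it works on all of $I$ and gives uniqueness.

\begin{lem}\label{lem-red}
There exists a chart along the whole orbit in which the Hamiltonian is reduced, and it can be taken analytic if the data are. If $\uH$ is reduced and $\psi$ is admissible, then $\uH\circ\psi$ is reduced if and only if $l=0$, $S=0$ and $Z$ is a constant element of $O(D)$.
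\end{lem}

\begin{proof}
Choose a Riemannian metric on $M$. In the analytic case take it analytic, which is possible since $M$ embeds analytically in a Euclidean space \cite{G}. Let $n_1,\dots,n_d$ be a parallel frame of the normal bundle of the immersion $Q$, and let $t_0\in I$. A first chart is given by
$$
\varphi(t,x)=\exp_{Q(t)}\Big(\sum x_in_i(t)\Big),\qquad
u(t,x)=\int_{t_0}^tP\cdot\dot Q+\sum x_i\,P(t)\cdot n_i(t).
$$
From now on we work in a chart and apply admissible transformations. At the point $(te_0,0)$, set
$$
A=\partial^2_{p_*p_*}H,\qquad c=\partial^2_{p_0p_*}H,\qquad B=\partial_{q_*}(\partial_{p_*}H).
$$
The matrix $A(t)$ is invertible and has the signature of $D$. Since $\partial_{p_*}H(te_0,0)\equiv0$, being reduced means that $A=D$, $c=0$, $B=0$.

The second identity of (\ref{rule}), on the axis, gives
$$
\uA=ZAZ^T,\qquad \underline c=Z(c+Al).
$$
We obtain $c=0$ with $Z=Id$ and $l=\uA^{-1}\underline c$. Once $\underline c=0$, we have $c=0$ if and only if $l=0$. Assume both from now on. Then $\psi(q,0)=(t,Zx,0,Z^{-T}Sx)+O_2$. The terms linear in $x$ in the last $d$ components of the first identity of (\ref{rule}) give
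\begin{equation}\label{eq-B}
Z'+ZB=\uB Z+\uA Z^{-T}S .
\end{equation}
Set $\Sigma=\frac12(\uA'-\uB\,\uA-\uA\,\uB^T)$, a symmetric matrix, and $\Gamma=\uB+\Sigma\uA^{-1}$. We claim that $A=D$ and $B=0$ if and only if
\begin{equation}\label{eq-Z}
Z(t_0)DZ(t_0)^T=\uA(t_0),\qquad Z'=\Gamma Z,\qquad S=DZ^{-1}\Sigma Z^{-T}D .
\end{equation}
If $A=D$ and $B=0$, then $\uA=ZDZ^T$ and (\ref{eq-B}) reads $Z'=\uB Z+ZDS$. Differentiating the first of these relations and using the second, we get $\Sigma=ZDSDZ^T$. This gives (\ref{eq-Z}), because $\uA^{-1}Z=Z^{-T}D$. Conversely, assume (\ref{eq-Z}). Both $\uA$ and $ZDZ^T$ solve $Y'=\Gamma Y+Y\Gamma^T$, and they agree at $t_0$, so they are equal and $A=D$. Then $\uA Z^{-T}S=ZDS=\Sigma\uA^{-1}Z$, and (\ref{eq-B}) gives $B=0$.

The equation for $Z$ in (\ref{eq-Z}) is linear, so its solution exists and is invertible on all of $I$, and the matrix $S$ in (\ref{eq-Z}) is symmetric. This proves existence. If $\uH$ is already reduced, then $\Sigma=\Gamma=0$, and (\ref{eq-Z}) gives the second statement.
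\end{proof}

\step{proof of (\ref{n2}), (\ref{n3}) and (\ref{n4})}
We assume that $\uH$ is reduced, and we use transformations
\begin{equation}\label{tangent}
\psi=\psi_{\varphi,\,u\circ\varphi},\qquad \varphi=id+O_2,\quad u=O_3 .
\end{equation}
By Lemma \ref{lem-red}, $H=\uH\circ\psi$ is still reduced. With $\rho=\rho_0\circ\varphi^{-1}=\rho_0+O_3$, the identities (\ref{rule}) give
\begin{align}
\label{cov1}\partial_pH(q,0)\cdot\theta&=\big(\partial_p\uH(\cdot,du)\cdot d\rho\big)(\varphi(q)),\\
\label{cov2}d\varphi_q\,\partial^2_{pp}H(q,0)\,\theta&=\big(\partial^2_{pp}\uH(\cdot,du)\,d\rho\big)(\varphi(q)).
\end{align}
Pair (\ref{cov2}) with $d\rho$ and use $N\rho_0=2\rho_0$. We find that, if $H$ is normal, the two functions $u$ and $\rho$ solve up to $O_\infty$ the system
\begin{align}
\label{E1}\partial_p\uH(q,du)\cdot d\rho&=0,\\
\label{E2}\partial^2_{pp}\uH(q,du)(d\rho,d\rho)&=2\rho .
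\end{align}
We first solve this system, in which $\varphi$ no longer appears, and recover $\varphi$ afterwards.

\begin{lem}\label{lem-formal}
There exist smooth functions $u=O_3$ and $\rho=\rho_0+O_3$ which solve (\ref{E1}) and (\ref{E2}) up to $O_\infty$, and they are unique up to $O_\infty$. Moreover, for a given $u=O_3$, two functions $\rho=\rho_0+O_3$ which solve (\ref{E2}) up to $O_\infty$ differ by $O_\infty$.
\end{lem}

\begin{proof}
Since $\uH$ is reduced, we have
\begin{align*}
\partial_p\uH(q,p)&=(1+b(t)\cdot x)e_0+G(t)p+R_1(q,p),\\
\partial^2_{pp}\uH(q,p)&=G(t)+R_2(q,p),
\end{align*}
where $G(t)=\mathrm{diag}(a(t),D)$, $R_1=O(|x|^2+|p|^2)$ and $R_2=O(|x|+|p|)$. Write $\rho=\rho_0+v$. Using $e_0\cdot\theta=0$ and $G\theta=N$, the equations (\ref{E1}) and (\ref{E2}) become, respectively,
\begin{equation}\label{sys}
Nu=-\partial_tv+F_1,\qquad (N-1)v=F_2,
\end{equation}
with
\begin{align*}
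F_1&=-(b\cdot x)\,\partial_tv-G(du,dv)-R_1(q,du)\cdot(\theta+dv),\\
F_2&=-\tfrac12G(dv,dv)-\tfrac12R_2(q,du)(\theta+dv,\theta+dv).
\end{align*}
If $u$ and $v$ are $O_3$, then $du$, $dv$ and $R_1(q,du)$ are $O_2$, while $\theta$, $R_2(q,du)$ and $\partial_pR_1(q,du)$ are $O_1$. So $F_1$ and $F_2$ are $O_3$. Now modify $u$ and $v$ by $O_k$, $k\geq3$. Then $\partial_tv$ changes by $O_k$, and $du$, $dv$ change by $O_{k-1}$. Each term of $F_1$ and $F_2$ therefore changes by $O_{k+1}$.

Denote by an index $k$ the part of the Taylor series in $x$ which is homogeneous of degree $k$. Up to $O_\infty$, the system (\ref{sys}) is equivalent to
$$
(k-1)v_k=(F_2)_k,\qquad ku_k=-\partial_tv_k+(F_1)_k,\qquad k\geq3,
$$
and $(F_1)_k$, $(F_2)_k$ depend only on the $u_j,v_j$ with $j<k$. These relations determine $v_k$ and then $u_k$ by induction, with coefficients smooth on $I$. Borel's lemma provides smooth functions with these Taylor series. If $u$ is given, the first relation alone determines the $v_k$.
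\end{proof}

Let $(u,\rho)$ be given by the lemma. We take for $\varphi$ the Fermi coordinates of the field of quadratic forms $\mathcal G(q)=\partial^2_{pp}\uH(q,du_q)$. As $\mathcal G$ may be degenerate, we recall the Hamiltonian proof of the Gauss lemma. Let $\Phi^s$ be the Hamiltonian flow of $h(q,p)=\frac12\mathcal G(q)(p,p)$. Set $\iota(t,x)=(te_0,(0,Dx))$ and, for $q$ near the axis,
$$
(\varphi(q),\pi(q))=\Phi^1(\iota(q)).
$$
Since $h$ is quadratic in $p$, the base point of $\Phi^s(\iota(t,x))$ is $\varphi(t,sx)$. Differentiation at $s=0$ gives $\partial_x\varphi(t,0)x=G(t)\theta=(0,x)$, so that $\varphi=id+O_2$. Differentiation at $s=1$ gives
\begin{equation}\label{radial}
d\varphi_q\,N=\mathcal G(\varphi(q))\,\pi(q).
\end{equation}
By Cartan's formula, the Lie derivative of the Liouville form $\lambda=p\,dq$ along the flow is $2dh-dh=dh$. Hence $(\Phi^1)^*\lambda=\lambda+dh$. We pull this back by $\iota$, which satisfies $\iota^*\lambda=0$ and $h\circ\iota=\rho_0$, and obtain $\pi(q)\circ d\varphi_q=d\rho_0$. In other words,
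$$
\pi(q)=d\tilde\rho_{\varphi(q)},\qquad\text{where }\tilde\rho=\rho_0\circ\varphi^{-1}=\rho_0+O_3 .
$$
Let $\psi$ be defined by (\ref{tangent}). Comparing (\ref{radial}) with (\ref{cov2}), written for $\tilde\rho$, we get $\partial^2_{pp}H(q,0)\theta=N$. This is (\ref{n2}) and (\ref{n3}). Pairing (\ref{radial}) with $d\tilde\rho$ shows that $(u,\tilde\rho)$ solves (\ref{E2}). By the last assertion of Lemma \ref{lem-formal}, $\tilde\rho=\rho+O_\infty$. So $(u,\tilde\rho)$ solves (\ref{E1}) up to $O_\infty$, and (\ref{cov1}) gives (\ref{n4}). This proves (a). \qed

\step{proof of {\rm(b)}}
Assume that $\uH$ and $H=\uH\circ\psi$ are both normal, with $\psi$ admissible. By Lemma \ref{lem-red}, $l=0$, $S=0$ and $Z\in O(D)$ is constant. The transformation $\hat Z$ preserves $\rho_0$, $N$ and (\ref{n1}), hence it preserves normality. Replacing $\psi$ by $\psi\circ\hat Z^{-1}$, we can assume that $\psi$ has the form (\ref{tangent}).

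The pairs $(u,\rho_0\circ\varphi^{-1})$ and $(0,\rho_0)$ both solve (\ref{E1}) and (\ref{E2}) up to $O_\infty$, the first because $H$ is normal and the second because $\uH$ is. By Lemma \ref{lem-formal}, $u=O_\infty$ and $\rho_0\circ\varphi^{-1}=\rho_0+O_\infty$. The identity (\ref{cov2}) then reads $d\varphi_qN=N(\varphi(q))+O_\infty$. With $\varphi=id+(w_0,w_*)$, this means that
$$
Nw_0=O_\infty,\qquad (N-1)w_*=O_\infty .
$$
The operators $N$ and $N-1$ multiply the terms of degree $k$ by $k$ and $k-1$. Since $w=O_2$, we conclude that $w=O_\infty$. \qed

\step{proof of {\rm(c)}}
By Lemma \ref{lem-red}, we can assume that $\uH$ is reduced and analytic. It is enough to prove the following lemma. Indeed, the map $\varphi$ constructed above from an analytic $u$ is analytic, and all the flat terms in (a) and (b) then vanish.

\begin{lem}
If $\uH$ is analytic, then (\ref{sys}) has an analytic solution $u=O_3$, $v=O_3$ near the axis.
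\end{lem}

\begin{proof}
It suffices to find a solution near each point of the axis. By Lemma \ref{lem-formal}, such local solutions have the same Taylor series in $x$, so they glue together. We assume that the point is the origin.

Each step of the induction in Lemma \ref{lem-formal} costs derivatives in $t$. We control them with a variant of the classical majorant norms for the Cauchy--Kowalevski theorem. Choose $r\in(0,1]$ such that the Taylor series of $a,b,R_1,R_2$ at the origin, in the variables $(t,x,p)$, converge absolutely on the closed polydisc of radius $r$. For $0<\epsilon\leq r/2$, set
$$
\omega(j,k)=r^j\epsilon^k\,\frac{j!\,k!}{(j+k)!}.
$$
These weights satisfy
\begin{gather*}
\omega(j+j',k+k')\leq\omega(j,k)\,\omega(j',k'),\qquad \omega(j,k+1)\leq\epsilon\,\omega(j,k),\\
j\,\omega(j-1,k+1)=(k+1)\frac\epsilon r\,\omega(j,k)\quad (j\geq1),
\end{gather*}
the first inequality being a consequence of Vandermonde's identity. For $m\geq0$, let $\mB_m$ be the Banach space of complex power series $f=\sum_{j\geq0,\,|\alpha|\geq m}f_{j\alpha}t^jx^\alpha$ such that
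$$
\|f\|_m:=\sum|f_{j\alpha}|\,\omega(j,|\alpha|-m)<\infty .
$$
Its elements converge near the origin, because $\omega(j,k)\geq(r/2)^j(\epsilon/2)^k$. The first two properties of $\omega$ give
\begin{equation}\label{alg}
\|fg\|_{m+n}\leq\|f\|_m\|g\|_n,\qquad \|f\|_m\leq\epsilon\|f\|_{m+1}.
\end{equation}

We take as unknowns $U=Nu\in\mB_2$ and $V=(N-1)v\in\mB_3$. To recover $u$ from $U$, or $v$ from $V$, one divides the coefficient of $t^jx^\alpha$ by $k+2$, where $k=|\alpha|-m$ and $m=2$ or $3$ respectively. The third property of $\omega$, and the bound $\alpha_i\leq k+3\leq2(k+2)$, then give
\begin{equation}\label{der}
\begin{aligned}
\|\partial_tu\|_1&\leq\frac\epsilon r\|U\|_2,&\qquad \|\partial_{x_i}u\|_1&\leq2\|U\|_2,\\
\|\partial_tv\|_2&\leq\frac\epsilon r\|V\|_3,& \|\partial_{x_i}v\|_2&\leq2\|V\|_3 .
\end{aligned}
\end{equation}
The system (\ref{sys}) is the fixed point equation of the map
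$$
\mathcal T(U,V)=(-\partial_tv+F_1,\;F_2).
$$
We endow $\mB_2\times\mB_3$ with the norm $\max(\|U\|_2,\sqrt\epsilon\,\|V\|_3)$ and estimate $\mathcal T$ on the unit ball. Below, $C$ denotes constants independent of $\epsilon$, and vectors and matrices are estimated entry by entry. By (\ref{alg}) and (\ref{der}),
$$
\|du\|_1\leq2,\quad \|dv\|_2\leq C\epsilon^{-1/2},\quad \|dv\|_1\leq C\epsilon^{1/2},\quad
\|\partial_tv\|_2\leq C\epsilon^{1/2},
$$
and $\|x\|_1=1$, so that $\|\theta+dv\|_1\leq C$. Expand $R_1=\sum_{|\beta|\geq2}R_{1,\beta}(t)(x,p)^\beta$. Our choice of $r$ means that $\sum\|R_{1,\beta}\|_0\,r^{|\beta|}$ is finite, and this sum does not depend on $\epsilon$. As $2\epsilon\leq r$, (\ref{alg}) yields
$$
\|R_1(q,du)\|_2\leq\sum_{|\beta|\geq2}\|R_{1,\beta}\|_0\,2^{|\beta|}\epsilon^{|\beta|-2}\leq C .
$$
In the same way $\|R_2(q,du)\|_1\leq C$. We deduce that
\begin{align*}
\|F_1\|_3&\leq C\big(\|\partial_tv\|_2+\|du\|_1\|dv\|_2+1\big)\leq C\epsilon^{-1/2},\\
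\|F_2\|_3&\leq C\big(\|dv\|_1\|dv\|_2+1\big)\leq C .
\end{align*}
In particular $\|F_1\|_2\leq C\epsilon^{1/2}$. So $\mathcal T$ sends the unit ball into the ball of radius $C\sqrt\epsilon$.

The map $\mathcal T$ is a uniformly convergent series of continuous polynomial maps, hence it is holomorphic on the open unit ball. By the Cauchy estimate, its differential has norm at most $2C\sqrt\epsilon$ on the closed ball of radius $1/2$. For small $\epsilon$, it is thus a contraction of this ball. The fixed point has real coefficients, being the limit of the iterates of $0$. Finally $v=O_3$ by construction, and $u=O_3$ because $U=-\partial_tv+F_1$ has no term of degree less than $3$ in $x$.
\end{proof}

\step{proof of {\rm(d)}}
The obstruction is that the system (\ref{E1}), (\ref{E2}) can be elliptic. We use the following theorem of Morrey \cite{Mo}. Let $w$ be a smooth solution of a real analytic first order system $F(q,w,dw)=0$ with as many equations as unknowns. If the principal symbol of the linearized system at $w$ is invertible for each real covector $\xi\neq0$, then $w$ is analytic.

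Consider on $T^*\Rm^2$ the Hamiltonian
$$
\uH(q,p)=K(p)+g(q),\qquad K(p)=2e^{p_0}+e^{-p_0}\cosh p_1 .
$$
The function $K$ is a positive combination of $e^{p_0}$ and $e^{-p_0\pm p_1}$. It is therefore superlinear with positive definite Hessian, and $K'$ is a diffeomorphism of the plane. At $p=0$ we have
$$
K'=e_0,\qquad K''=\mathrm{diag}(3,1),\qquad \partial^3_{p_0p_1p_1}K=-1,\qquad \partial^3_{p_1p_1p_1}K=0 .
$$
Let $\chi$ be a smooth function which is zero for $t\leq0$ and positive for $t>0$. Set $Q(t)=(t,\chi(t))$, $P(t)=(K')^{-1}(\dot Q(t))$ and
$$
g(q)=-\int_0^{q_0}\dot P\cdot\dot Q-\dot P_1(q_0)\big(q_1-\chi(q_0)\big).
$$
Then $dg_{Q(t)}=-\dot P(t)$, so $(Q,P)$ is an orbit, and it passes through $(0,0)$ at $t=0$.

Suppose that a smooth chart, defined for $t$ near $0$, satisfies (\ref{n3}) and (\ref{n4}) with no error. Since $d=1$, this means that $\partial_{p_1}H(q,0)=0$ and $\partial^2_{p_1p_1}H(q,0)=1$. Write the chart as $\psi_{\varphi,\,u\circ\varphi}$, and let $\sigma=q_1\circ\varphi^{-1}$. By (\ref{rule}), the smooth functions $u$ and $\sigma$ solve near the origin the analytic system
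$$
K'(du)\cdot d\sigma=0,\qquad K''(du)(d\sigma,d\sigma)=1 .
$$
At the origin $du=P(0)=0$, so the system gives $d\sigma=\pm(0,1)$ there. Changing the sign of $\sigma$ if needed, we assume that the sign is $+$. The principal symbol of the linearized system at the origin is
$$
\begin{bmatrix}K''(\xi,d\sigma)&K'\cdot\xi\\ K'''(\xi,d\sigma,d\sigma)&2K''(\xi,d\sigma)\end{bmatrix}
=\begin{bmatrix}\xi_1&\xi_0\\-\xi_0&2\xi_1\end{bmatrix},
$$
and its determinant is $\xi_0^2+2\xi_1^2$. The system is thus elliptic near the origin, and $\sigma$ is analytic there. Since $\sigma(t,\chi(t))=0$ and $\partial_{q_1}\sigma(0)\neq0$, the implicit function theorem implies that $\chi$ is analytic at $0$, which is a contradiction. \qed

\medskip
This obstruction comes from the third derivatives in $p$. If $\uH$ is polynomial of degree two in the fibers, then the error $\eta(q)$ in (\ref{n4}) can be removed in the smooth category. Indeed, the transformation $\psi_{id,u}$ then leaves $\partial^2_{pp}H$ unchanged and replaces $\eta$ by $\eta+Nu$, so it suffices to take the flat function $u(t,x)=-\int_0^1\eta(t,sx)\,ds/s$. One recovers in this way the classical Fermi coordinates and radial gauge.

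\section{The Homogeneous case}

For homogeneous Hamiltonians, the whole normal form is obtained by a change of coordinates of the base. The following statement extends \cite[Lemma 3.1]{LN}, as formulated in \cite[Proposition 3.1]{AB1}, to all orders and to all signatures. For a Finsler Hamiltonian its hypothesis holds along every non-constant orbit.

\begin{prop}
Let $\uH$ be smooth outside of the zero section and positively homogeneous of degree $m$ in the fibers. Let $(Q,P)$ be a fiberwise non-degenerate orbit outside of the zero section, and set $\kappa=m\uH(Q(t),P(t))$. Then $\kappa\neq0$, and there exists a local diffeomorphism $\varphi$ along the whole axis such that the homogeneous Hamiltonian $\hat H=\uH\circ\psi_{\varphi,0}$ has the following properties. The orbit is $(te_0,\kappa e_0)$, the Hamiltonian $\hat H(q,p+\kappa e_0)$ is normal, and
$$
\partial^2_{qp}\hat H(te_0,\kappa e_0)=0 .
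$$
The map $\varphi$ is unique up to $O(D)$ and flat terms. If the data are analytic, then $\varphi$ can be taken analytic. The equalities (\ref{n1})--(\ref{n4}) then hold with no error term, and $\varphi$ is unique up to $O(D)$ among analytic maps.
\end{prop}

\begin{proof}
Let $\psi_{\varphi,u}$ be a normal chart, analytic if the data are, and let $H=\uH\circ\psi_{\varphi,u}$, so that $H(q,p)=\hat H(q,p+du_q)$. Euler's relation for $\partial_p\hat H$ reads
$$
\partial^2_{pp}H(q,0)\,du_q=(m-1)\,\partial_pH(q,0).
$$
Pairing with $\theta$ and using (\ref{n2})--(\ref{n4}), we get $Nu=O_\infty$, hence $u(t,x)=u(t,0)+O_\infty$. Euler's relation for $\uH$ gives $\partial_tu(t,0)=P\cdot\dot Q=\kappa$. So $du=\kappa e_0+O_\infty$, and $\kappa\neq0$ because $P\neq0$. The chart $\psi_{\varphi,\kappa q_0}$ is therefore normal as well, and in the analytic case it is equal to $\psi_{\varphi,u}$.

The momentum is constant along the orbit of $\hat H$, so $\partial_q\hat H(te_0,\kappa e_0)=0$. As in \cite{AB1}, homogeneity extends this equality to the ray through $\kappa e_0$, which gives $\partial^2_{qp_0}\hat H(te_0,\kappa e_0)=0$. The other components of $\partial^2_{qp}\hat H$ vanish by (\ref{n1}). The uniqueness statements follow from (b) and (c).
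\end{proof}

\end{document}
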